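\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title{The Lifetime of Weak Gravitational Waves in Geodesic Slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak gravitational waves evolved with unit lapse leave behind a drift of the metric that eventually ends the evolution. We determine the drift and the lifetime for all small asymptotically flat vacuum data, without symmetry. Both are given by the Hessian of a potential $\phi$ that is computed from the linearized wave. For maximal data of size $\eps$, the inverse lifetime is the largest eigenvalue of $-\nabla^2\phi$, up to $O(\eps^3)$. For time symmetric, axisymmetric, even parity quadrupole waves of any radial profile, the lifetime is $8/(3K_0)$ to leading order, where $K_0$ is the mean curvature left at the center. This corrects the standard estimate $3/K_0$. We also find the initial slices, asymptotically at rest, from which the evolution lasts forever. They form a single one-parameter family.
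\end{abstract}

\maketitle

\paragraph*{\bf Introduction.}

A weak gravitational wave disperses, and the spacetime it leaves behind is very nearly flat \cite{LR}. The coordinates used to compute that spacetime need not recover so well. Anninos, Mass\'o, Seidel, Suen and Tobias \cite{AMSST,AMSST2} found a ``near-linear regime'' in which a wave of amplitude $A$, evolved with unit lapse and zero shift, leaves a dip in the metric. The dip grows at a rate proportional to $A^2$ until the code fails. They traced it to the motion that the wave gives to the coordinate lines.

That synchronous coordinates tend to form caustics is classical \cite{LL}, and their linearized gauge modes are well understood \cite{Alcubierre,KN}. The closest quantitative work is that of Shibata and Nakamura \cite{SN} and Baumgarte and Shapiro \cite{BS}. They take from a simulation the mean curvature $K_0$ left by the wave, drop the shear from the Raychaudhuri equation, and estimate the lifetime as $3/K_0$. Since the shear only speeds up focusing, this argument can give only an upper bound. Second order velocity kicks have also been computed for plane waves \cite{kick}. We know of no earlier proof of a matching lower bound for localized waves, or of a formula for the shape of the drift.

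The main finding of this paper is that {\em the shear does not leave with the wave. What remains is the Hessian of a potential, fixed nonlocally by the linearized wave, and it determines the metric to leading order all the way to the breakdown}. The resulting motion has the form of Zel'dovich's approximation for cosmological dust \cite{Zeldovich}.

Three questions are answered below. When does the evolution end? What is the answer for the quadrupole waves used in code tests? Can the drift be removed without giving up unit lapse?

\paragraph*{\bf Statement of the problem.}

With unit lapse and zero shift the vacuum evolution equations are
\begin{equation}
\partial_\tau g_{ij}=-2K_{ij},\qquad
\partial_\tau K_{ij}=R_{ij}+KK_{ij}-2K_{im}K^m_j .
\label{adm}
\end{equation}
We take smooth data on $\mathbb R^3$ that satisfy the constraints, with $g_{ij}=(1+M\chi/r)\delta_{ij}+h^1_{ij}$ and $M\ge0$. The cutoff $\chi(r)$ is $0$ for $r\le1/2$ and $1$ for $r\ge3/4$. For a fixed $s\in(0,1)$ we assume
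\begin{equation}
M+\sum_{j\le30}\sup\left[(1+r)^{1+s+j}|\nabla^jh^1|+(1+r)^{2+s+j}|\nabla^jK_{lm}|\right]\le\eps .
\label{data}
\end{equation}
Throughout, $\nabla$, $\Delta$, $\Box$ and norms are flat, $\nabla^2$ is the Hessian, and $\eps$ is sufficiently small. Constants in $C$, $O(\cdot)$ and $\les$ depend only on $s$ and $\chi$. We put
\[
\nu=\eps^2+\sum_{j\le30}\sup\,(1+r)^{2+j}|\nabla^jK| .
\]
Thus $\nu\les\eps$ always, and $\nu=\eps^2$ for maximal data.

The solution of (\ref{adm}) is the vacuum development of the data, written in Gaussian coordinates. Let $T(y)\in(0,\infty]$ be the proper time of the first focal point on the normal geodesic from $y$. The lifetime of the solution is $T=\inf_yT(y)$.

Let $k_{ij}$ solve $\Box k_{ij}=0$ with $k_{ij}=K_{ij}$ and $\partial_tk_{ij}=R_{ij}$ at $t=0$. Define
\begin{equation}
W(x)=\int_0^\infty|k(t,x)|^2dt,\qquad
\Delta\phi=-(K+W),\qquad \nabla\phi\to0\ \text{at infinity},
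\label{phi}
\end{equation}
where $K$ is the initial mean curvature. Let $\lambda(y)$ be the largest eigenvalue of $-\nabla^2\phi(y)$, or zero if that eigenvalue is negative. Put $\Lambda=\sup\lambda$.

\medskip\noindent{\bf Theorem 1.} {\em For every $y$ we have $|1/T(y)-\lambda(y)|\le C\eps\nu$. In particular
\begin{equation}
\left|\frac1T-\Lambda\right|\le C\eps\nu .
\label{life}
\end{equation}
For $0\le\tau<T$ the metric is
\begin{equation}
g(\tau,y)=\big(I+\tau\nabla^2\phi(y)\big)^2+O\big(\eps(1+\nu\tau)^2\big).
\label{profile}
\end{equation}
If $T$ is finite, then $T=T(y)$ for some $y$. At this $y$, $\det g\to0$ and $K\to+\infty$ as $\tau\to T$.}
\medskip

Consider maximal data for a wave of fixed shape and amplitude $A$. Then $\Lambda=\Lambda_2A^2+O(A^3)$. Since $\Lambda\ge\sup W/3$, we have $\Lambda_2>0$ unless $k$ vanishes at first order. Hence $T=1/(\Lambda_2A^2)+O(1/|A|)$, and the error in (\ref{profile}) is $O(A)$ up to the breakdown.

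The slices and their mean curvature do not depend on the shift. The minimal distortion shift, which removed the dip in \cite{AMSST}, therefore cannot postpone the breakdown.

\paragraph*{\bf The wave in harmonic coordinates.}

We study the Gaussian coordinates from a second system $(t,x)$, which stays regular. Write
\[
w=1+|t|+r,\qquad q=1+\big||t|-r\big|,\qquad E=w^{-9/10},\qquad \eta=1/100 .
\]
Let $Z$ range over the translations, rotations, boosts and the scaling $S=t\partial_t+r\partial_r$.

We use Theorem 1.1 of Lindblad and Rodnianski \cite{LR}, with $25$ derivatives and weight exponent $s/2$, for the data and for their time reverse. It gives a smooth vacuum metric on $\mathbb R^4$, in harmonic coordinates, whose deviation $h_{\mu\nu}$ from the Minkowski metric obeys
\begin{equation}
|Z^Ih|\les\eps w^{-1+\eta},\qquad |I|\le22 .
\label{LR}
\end{equation}
Let $N$, $N^i$, $\gamma_{ij}$ and $\hat K_{ij}$ be the lapse, shift, metric and extrinsic curvature of the slices of constant $t$. The slice $t=0$ carries the given data. On it their construction has $N^i=0$, $h_{00}=M\chi/r$ and $\partial_th_{00}=2N^3K$.

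Recall that $|\partial^ju|\les q^{-j}\sum_{|I|\le j}|Z^Iu|$. We write $u=O_*(F)$ if $|\partial^ju|\les q^{-j}F$ for $j\le10$. The reduced Einstein equations express $\Box h$ as a sum of terms $h\,\partial^2h$ and $\partial h\,\partial h$, with coefficients smooth in $h$. Therefore
\begin{equation}
|Z^I\Box h|\les\eps^2w^{-2+2\eta}q^{-2},\qquad |I|\le20 .
\label{box}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\em (a) Suppose $|\Box u|\le w^{-2+2\eta}q^{-2}$, and at $t=0$ suppose $|u|\le(1+r)^{-1}$ and $|\partial u|\le(1+r)^{-2}$. Then $|u|\les w^{-1+2\eta}$.

(b) If $\Box u=0$ and the data decay one power faster, then $|u|\les w^{-1+2\eta}q^{-1}$.}

\smallskip\noindent{\em Proof.} We use radial majorants, as in \cite{John}. Let $f_0$, $f_1$, $f$ be the assumed bounds for $|u(0)|$, $|\partial u(0)|$, $|\Box u|$. For $t>0$, Kirchhoff's formula gives
\[
|u|\les\frac1r\int_{|t-r|}^{t+r}\Big(\frac{f_0}{t}+f_1\Big)r'\,dr'
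+\frac1r\int_0^t\!\int_{|t-t'-r|}^{t-t'+r}f(t',r')\,r'\,dr'\,dt' .
\]
In the double integral, integrate $q^{-2}$ in $t'-r'$ at fixed $v=t'+r'$. This leaves $r^{-1}\int_{|t-r|}^{t+r}(1+v)^{-1+2\eta}dv\les w^{-1+2\eta}$. The first integral is $O(w^{-1}\log(1+w))$ in case (a), and $O(w^{-2}\log(1+w)+w^{-1}q^{-1})$ in case (b). The case $t<0$ is the same. $\blacksquare$
\medskip

The mass is quadratically small. Indeed, the Hamiltonian constraint gives $\partial_i\partial_jh_{ij}-\Delta h_{ii}=O(\eps^2(1+r)^{-4})$ at $t=0$, and the left side has integral $8\pi M$. So $M\les\eps^2$, and the data for $h_{00}$ have size $\nu$.

Apply Lemma 1(a) to $Z^Ih_{00}$, using (\ref{box}) both for the source and for the higher time derivatives at $t=0$. Since $N-1=-h_{00}/2+O(h^2)$, we find
\begin{equation}
|Z^I(N-1)|\les\nu w^{-1+2\eta},\qquad |I|\le20 .
\label{lapse}
\end{equation}

Next, $\hat K_{ij}$ is a constant coefficient combination of $\partial h$, plus terms $h\,\partial h$. So $\Box\hat K_{ij}$ and its gradient obey the bound in (\ref{box}). At $t=0$ the difference $\hat K_{ij}-k_{ij}$ vanishes. Its time derivative there is
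\[
-D_iD_jN+(N-1)R_{ij}+N(KK_{ij}-2K_{im}K^m_j)=O_*\big(\eps^2(1+r)^{-3}\big),
\]
where $D$ is the connection of $\gamma$ and only spatial derivatives are taken. Both parts of Lemma 1 now give, for $j=0,1$,
\begin{equation}
|\nabla^j(\hat K_{lm}-k_{lm})|\les\eps^2E,\qquad |\nabla^jk_{lm}|\les\eps Eq^{-1}.
\label{k}
\end{equation}

Call a curve {\em slow} if $|dx/dt|\le1/2$. On such a curve $|t|-r$ is monotone for each sign of $t$, with slope at least $1/2$ in size. Hence $\int Eq^{-1}dt\les1$ over the whole curve.

Let ${\cal U}=\{t>-1-r/2\}$. In this region $w$ is comparable to $2+t+r$, and $q$ to $1+|t-r|$. A slow curve starting at $(t_0,x_0)\in{\cal U}$ stays in ${\cal U}$. Along it $w$ is comparable to $w_0+t-t_0$, where $w_0=w(t_0,x_0)$, and $q$ is comparable to $w$ once $t-t_0\ge Cw_0$. For fixed $c>0$ it follows that
\begin{equation}
\int_{t_0}^\infty w^{-c}q^{-1}dt\les w_0^{-c}\log(1+w_0),\qquad
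\int_{t_0}^\infty w^{-c}q^{-2}dt\les w_0^{-c}.
\label{slow}
\end{equation}

\paragraph*{\bf The drift potential.}

To leading order, an observer at rest feels the force $-\nabla N$. The impulse still to come after time $t$ is the gradient of
\[
\psi(t,x)=\int_0^t[N(t',x)-1]\,dt'-\int_0^\infty[N(t',x)-N(t',0)]\,dt' .
\]
That is, $\partial_t\psi=N-1$ and $\nabla\psi=-\int_t^\infty\nabla N\,dt'$.

\medskip\noindent{\bf Lemma 2.} {\em In ${\cal U}$ we have $\nabla\psi=O_*(\nu E)$. At $t=0$,}
\[
|\nabla(\psi-\phi)|+|\nabla^2(\psi-\phi)|\les\eps\nu .
\]

\noindent{\em Proof.} Derivatives of $\nabla\psi$ that include a $\partial_t$ are covered by (\ref{lapse}). For $t\ge r$, the spatial derivatives are bounded by integrating $|\nabla^{j+1}N|\les\nu w^{-1+2\eta}q^{-1-j}$ from $t$ to $\infty$. The logarithm that appears for $j=0$ is absorbed in $E$.

For $t<r$ we first treat $t=0$. Put ${\cal I}[f]=\int_0^\infty f\,dt$. Rotations commute with ${\cal I}$, and integration by parts gives $r\partial_r{\cal I}[f]={\cal I}[Sf+f]$. By (\ref{lapse}) and (\ref{slow}),
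\[
(1+r)^j|\nabla^{j+1}\psi(0,x)|\les\sum_{|I|\le j}{\cal I}\big[|Z^I\nabla N|\big]\les\nu(1+r)^{-9/10}.
\]
We then add $\int_0^t\nabla^{j+1}N\,dt'$, which is $O(\nu Eq^{-j})$ for $-1-r/2<t<r$. This proves the first claim.

For the second, harmonic slicing gives $\hat K=-N^{-2}(\partial_t-N^i\partial_i)N$. So $\hat K$ and its derivatives have size $\nu$ rather than $\eps$. Insert this and (\ref{k}) in the vacuum identity
\[
(\partial_t-N^i\partial_i)\hat K=-D^iD_iN+N\hat K_{ij}\hat K^{ij}.
\]
The result is $\Delta N=-\partial_t\hat K+|k|^2+O(\eps\nu E^2q^{-1})$, with the same bound for the gradient of the error. Integrating over $t>0$ gives
\[
\Delta\psi(0,\cdot)=-K-W+f,\qquad |f|+|\nabla f|\les\eps\nu(1+r)^{-3/2}.
\]
Both $\nabla\psi$ and $\nabla\phi$ vanish at infinity. By Liouville's theorem, $\nabla(\psi-\phi)$ is the convolution of $f$ with the gradient of the Newtonian kernel. Placing the second derivative on $f$ gives both bounds. $\blacksquare$

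\paragraph*{\bf Focusing of the observers.}

We now prove Theorem 1. Timelike geodesics, with $t$ as parameter and spatial momentum $p_i$, have the Hamiltonian
\[
H=-N^ip_i+N\sqrt{1+\gamma^{ij}p_ip_j}.
\]
The canonical change $P=p+\nabla\psi$ removes the leading force. The new Hamiltonian is
\[
H(t,x,P-\nabla\psi)-(N-1)=\sqrt{1+|P|^2}+G(t,x,P).
\]
Here $G$ is a smooth function of $(h,\nabla\psi,P)$ that vanishes when $h=0$ and $\nabla\psi=0$. Moreover
\[
G(t,x,0)=N^i\partial_i\psi+N\Big(\sqrt{1+\gamma^{ij}\partial_i\psi\,\partial_j\psi}-1\Big)=O_*(\eps\nu E^2).
\]
So in ${\cal U}$, for $|P|\le1/10$ and $\partial=(\partial_t,\nabla)$,
\begin{equation}
|\partial^j\partial_P^lG|\les\eps Eq^{-j},\qquad
|\partial^jG|\les\eps Eq^{-j}(|P|+\nu E).
\label{G}
\end{equation}
Since $\dot P=-G_x$, a continuity argument with (\ref{slow}) shows the following. A geodesic that starts in ${\cal U}$ with $|P(t_0)|\le1/20$ stays slow, and
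\begin{equation}
|P(t)|\le2|P(t_0)|+C\eps\nu w_0^{-3/2}.
\label{P}
\end{equation}

The observer starting at $y$ has $p(0)=0$, so $P(0)=\nabla\psi(0,y)$. With $\rho=1+|y|$, (\ref{P}) gives $|P|\les\nu\rho^{-9/10}$. The matrices $X=\partial x/\partial y$ and $Y=\partial P/\partial y$ satisfy
\begin{equation}
\dot X={\cal A}Y+{\cal C}X,\qquad \dot Y=-{\cal D}X-{\cal C}^TY,
\label{jacobi}
\end{equation}
with $X(0)=I$ and $Y(0)=B:=\nabla^2\psi(0,y)$. Here ${\cal C}=G_{Px}$, while ${\cal A}=I+O(\eps)$ and ${\cal D}=G_{xx}$ are symmetric. Focal points are the zeros of $\det X$.

Along the geodesic $t-r\ge t/2-|y|$, so $w\les\rho q$. Then (\ref{G}) gives
\begin{equation}
\int_0^\infty|{\cal C}|\,dt\les\eps,\qquad
\int_0^\infty(1+t)|{\cal D}|\,dt\les\eps\nu\rho^{-4/5}.
\label{CD}
\end{equation}
Let $\dot\Phi={\cal C}\Phi$ with $\Phi(0)=I$, so that $\Phi=I+O(\eps)$. For $\tilde X=\Phi^{-1}X$ and $\tilde Y=\Phi^TY$, the system becomes
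\[
\partial_t\tilde X=\tilde{\cal A}\tilde Y,\qquad \partial_t\tilde Y=-\tilde{\cal D}\tilde X .
\]
The matrices $\tilde{\cal A}=\Phi^{-1}{\cal A}\Phi^{-T}$ and $\tilde{\cal D}=\Phi^T{\cal D}\Phi$ are symmetric and obey the same bounds as before.

If $\mu=\sup_{[0,t]}|\tilde Y|$, then $|\tilde X(t')|\le1+2\mu t'$ for $t'\le t$. Hence $|\tilde Y-B|\les\eps\nu\rho^{-4/5}(1+\mu)$. As $|B|\les\nu\rho^{-19/10}$, this gives $\mu\les\nu\rho^{-4/5}$. We conclude that for all $t\ge0$
\begin{equation}
\tilde Y=B+O(\eps\nu),\qquad \tilde X=I+tB+O(\eps\nu t).
\label{XY}
\end{equation}

Let $t_f$ be the first zero of $\det X$. By Lemma 2, $B=\nabla^2\phi(y)+O(\eps\nu)$. So $\tilde X$ is invertible while $t(\lambda+C\eps\nu)<1$, and
\[
1/t_f\le\lambda+C\eps\nu\les\nu .
\]

The opposite inequality does not follow from (\ref{XY}) alone, because $\det X$ need not change sign when an eigenvalue is repeated. We use instead the symmetry of the system. Fix $t<t_f$. On $[0,t]$ the matrix $U=\tilde Y\tilde X^{-1}$ solves $\dot U=-U\tilde{\cal A}U-\tilde{\cal D}$ with $U(0)=B$, so it is symmetric. For a unit vector $e$ put $\xi(t')=(1-t'/t)e$. Completing the square,
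\[
\frac{d}{dt'}(\xi\cdot U\xi)=2\dot\xi\cdot U\xi-U\xi\cdot\tilde{\cal A}U\xi-\xi\cdot\tilde{\cal D}\xi
\le\dot\xi\cdot\tilde{\cal A}^{-1}\dot\xi-\xi\cdot\tilde{\cal D}\xi .
\]
Integration gives $-e\cdot Be\le(1+C\eps)/t+C\eps\nu$. Letting $t\to t_f$ and using $1/t_f\les\nu$, we obtain $\lambda\le1/t_f+C\eps\nu$.

Proper time obeys $d\tau/dt=N(1+\gamma^{ij}p_ip_j)^{-1/2}=1+O(\nu)$. So $1/T(y)=1/t_f+O(\nu^2)$, which proves the estimates for $T(y)$ and $T$.

Projecting the columns of $X$ orthogonally to the four-velocity gives the Gaussian metric,
\begin{equation}
g=X^T(\gamma+p\otimes p)X .
\label{metric}
\end{equation}
With (\ref{XY}), this proves (\ref{profile}).

Finally, the bound on $\mu$ gives $t_f\gtrsim\rho^{4/5}/\nu$, so $T(y)\to\infty$ at infinity. The set of focal points is closed, so a finite infimum is attained. There $\det g\to0$. Since $\partial_\tau\ln\det g=-2K$ and $\partial_\tau K=K_{ij}K^{ij}\ge0$, we have $K\to+\infty$. $\blacksquare$

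\paragraph*{\bf Quadrupole waves.}

For a unit vector $n$, let $\Pi(n)$ be the transverse traceless part of $\hat z\otimes\hat z-I/3$. In terms of an orthonormal pair $e,v$ normal to $n$,
\[
2\Pi=Q_+(e\otimes e-v\otimes v)+Q_\times(e\otimes v+v\otimes e),\qquad Q_++iQ_\times=(e_z+iv_z)^2 .
\]
Brackets will denote averages over unit vectors. The time symmetric, even parity, $l=2$, $m=0$ waves of Teukolsky \cite{Teukolsky} are
\[
\bar h(t,x)=\int_0^\infty{\cal F}(\omega)\cos\omega t\,\big\langle\Pi(n)e^{i\omega n\cdot x}\big\rangle_n\,d\omega .
\]
We allow any profile ${\cal F}\not\equiv0$ that is $\omega^6$ times a real even Schwartz function. In this section constants may depend on ${\cal F}$.

As in \cite{AMSST}, the data are $K_{ij}=0$ and $g=\Psi^4(I+A\bar h(0))$, where $\Psi$ solves the Hamiltonian constraint. The scalar curvature of $I+A\bar h(0)$ is $O(A^2)$ and decays rapidly. The usual Neumann series therefore gives $\Psi=1+O(A^2)$, with $\Psi-1-{\rm const}/r=O(A^2r^{-2})$ and the corresponding bounds on derivatives. Thus (\ref{data}) holds with $\eps=C|A|$. Put
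\[
K_0=\frac{A^2}{4}\int_0^\infty|\partial_t\bar h(t,0)|^2dt .
\]

\medskip\noindent{\bf Theorem 2.} {\em For every such profile,
\[
-\nabla^2\phi(0)=K_0\,{\rm diag}\left(\tfrac38,\tfrac38,\tfrac14\right)+O(A^3),
\qquad T=\frac{8}{3K_0}\big(1+O(A)\big).
\]
The same formula holds for the focal time $T(0)$ at the center.}

\smallskip\noindent{\em Proof.} By Lemma 1(b), $k=-\frac A2\partial_t\bar h+O(A^2Eq^{-1})$, and likewise for the gradient. As in Lemma 2, dropping the error changes $\nabla^2\phi$ by $O(A^3)$, so we drop it. Plancherel's theorem in $t$ then gives
\[
W(x)=\frac{\pi A^2}{8}\int_0^\infty\omega^2{\cal F}^2\,
\big\langle\Pi(n):\Pi(n')\cos[\omega(n-n')\cdot x]\big\rangle_{n,n'}\,d\omega .
\]
Write $n,n'=\sqrt{1-\sigma}\,u\pm\sqrt\sigma\,m$. Then $\sigma$ is uniform on $[0,1]$, $m$ is uniform on the sphere, and $u$ is uniform on the unit circle normal to $m$. As polarization vectors take $e,e'=\sqrt{1-\sigma}\,m\mp\sqrt\sigma\,u$ and $v=u\times m$. Since $e\cdot e'=1-2\sigma$,
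\[
4\Pi(n):\Pi(n')=[1+(1-2\sigma)^2]Q_+Q_+'+2(1-2\sigma)Q_\times Q_\times' .
\]
Set $a=m_z^2-1/3$, $d=(1-m_z^2)/2$ and $b=m_z^2(1-m_z^2)$. Averaging over $u$ gives
\begin{align*}
\langle Q_+Q_+'\rangle_u&=\tfrac94(1-\sigma)^2a^2-2\sigma(1-\sigma)b+\tfrac12(1+\sigma)^2d^2,\\
\langle Q_\times Q_\times'\rangle_u&=2(1-\sigma)b-2\sigma d^2 .
\end{align*}
Hence ${\cal K}:=4\langle\Pi(n):\Pi(n')\rangle_u=c_1a^2+c_2b+c_3d^2$, with
\begin{align*}
c_1&=\tfrac92(1-\sigma)^2(1-2\sigma+2\sigma^2),\\
c_2&=4(1-4\sigma+5\sigma^2-4\sigma^3+2\sigma^4),\\
c_3&=1-4\sigma+7\sigma^2+2\sigma^3+2\sigma^4 .
\end{align*}
On a Fourier mode with direction $m$, the operator $\nabla^2\Delta^{-1}$ is multiplication by $m\otimes m$. Therefore
\begin{equation}
-\nabla^2\phi(x)=\frac{\pi A^2}{32}\int_0^\infty\omega^2{\cal F}^2
\Big\langle m\otimes m\int_0^1{\cal K}\cos(2\omega\sqrt\sigma\,m\cdot x)\,d\sigma\Big\rangle_md\omega .
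\label{hess}
\end{equation}

First take $x=0$. The integrals of $(c_1,c_2,c_3)$ over $[0,1]$ are $(\frac{21}{20},\frac4{15},\frac{67}{30})$. The averages of $(a^2,b,d^2)$ are $(\frac4{45},\frac2{15},\frac2{15})$. With an extra factor $m_z^2$ they are $(\frac{44}{945},\frac2{35},\frac2{105})$. So the bracket in (\ref{hess}) has trace $32/75$ and $zz$ entry $8/75$, for every $\omega$. The trace of $-\nabla^2\phi(0)$ is $W(0)=K_0$, and axisymmetry gives the first formula.

It remains to show that no point focuses faster than the center. The kernel ${\cal K}$ changes sign, so this needs an argument. For $\ell\ge0$ define
\[
L[f]=\int_0^1f(\sigma)(1-\cos\ell\sqrt\sigma)\,d\sigma .
\]
We claim that $L[{\cal K}]\ge0$ for all $\ell$ and $m$. By (\ref{hess}) this gives $-\nabla^2\phi(x)\le-\nabla^2\phi(0)$ as matrices. Then $\Lambda=3K_0/8+O(A^3)$, and Theorem 1 finishes the proof.

Since $c_1,c_3\ge0$, the claim is clear when $L[c_2]\ge0$. Otherwise we use $b=3ad+2d^2\le\frac98a^2+4d^2$. This gives $L[{\cal K}]\ge9a^2L[f_1]+17d^2L[f_2]$, where
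\begin{align*}
f_1&=(c_1+\tfrac98c_2)/9=(1-\sigma)(1-2\sigma)(1-\sigma+\sigma^2),\\
f_2&=(c_3+4c_2)/17=(17-68\sigma+87\sigma^2-62\sigma^3+34\sigma^4)/17 .
\end{align*}
Both polynomials have three properties on $[0,1]$:
\[
{\rm (i)}\ f\ge1-4\sigma,\qquad
{\rm (ii)}\ \int_0^1\max(-f,0)\,d\sigma\le\frac1{28},\qquad
{\rm (iii)}\ \int_0^\sigma\sigma'f\,d\sigma'\ge0 .
\]
Property (i) is immediate on expanding. The function $f_1$ changes sign only at $1/2$. Its negative part has integral $11/320$, and $\int_0^1\sigma f_1\,d\sigma=0$. This gives (ii) and (iii) for $f_1$.

For $f_2$, put $\zeta=\sigma-3/5$. With exact decimals,
\[
17f_2=\zeta^2(34\sigma^2-21.2\sigma+49.32)-1.184\zeta-1.4656\ge46\zeta^2-1.184\zeta-1.4656 .
\]
So $17f_2\ge-3/2$ everywhere, and $f_2>0$ outside $[2/5,4/5]$. Property (ii) follows from $3/85<1/28$. Property (iii) follows from
\[
17\int_0^{2/5}\sigma f_2\,d\sigma=0.362368>0.36=\frac32\int_{2/5}^{4/5}\sigma\,d\sigma .
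\]

If $\ell\le2\pi$, the function $(1-\cos\ell\sqrt\sigma)/\sigma$ is nonnegative and nonincreasing on $(0,1]$. Integration by parts and (iii) give $L[f]\ge0$.

If $\ell\ge2\pi$, put $z=\ell/2$. Direct integration gives $L[\max(1-4\sigma,0)]=(1-J)/8$, with
\[
J=\frac4{z^2}\left[-1-2\cos z+\frac{6\sin z}{z}-\frac{6(1-\cos z)}{z^2}\right]
\le\frac4{z^2}\left(1+\frac{6\sin z}z\right).
\]
Treating $z\in[\pi,2\pi]$ and $z\ge2\pi$ separately, we find $J\le4/\pi^2<3/7$. By (i) and (ii), $L[f]\ge1/14-2/28=0$. $\blacksquare$
\medskip

The three diagonal metric functions at the center thus start to drift in the ratio $3:3:2$, whatever the radial profile. The estimate $3/K_0$ would require equal rates.

For Teukolsky's generating function $F(t)=te^{-t^2}$, normalize the wave by $\bar h_{zz}(0,0)=1$. Then $\bar h(t,0)={\rm diag}(-\frac12,-\frac12,1)F^{(5)}(t)/60$, and a Gaussian integral gives
\[
K_0=\frac{9009}{5120}\sqrt{\frac\pi2}\,A^2\approx2.205A^2,\qquad T\approx1.209\,A^{-2}.
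\]
The amplitude $10^{-3}$ of \cite{BS} corresponds to $|A|=0.048$. Our formula gives $K_0=0.00508$, close to the value $0.00518$ that they fitted to a simulation of the linear data. The leading order lifetime is $525$, where their estimate is $590$.

\paragraph*{\bf Slices that never focus.}

The observers leave the wave with velocity approximately $\nabla\phi$. This suggests bending the initial slice so that they start with the opposite velocity. The cancellation can be made exact, and in only one way.

The function $\tau_*$ below plays the role of a Busemann function. For general theories of such functions see \cite{GV,Minguzzi}; they are in general not smooth. Solving an eikonal equation from data at infinity is also the method of \cite{Lindblad} in the null case.

\medskip\noindent{\bf Theorem 3.} {\em For data satisfying (\ref{data}) there is a $C^5$ function $\tau_*$ on ${\cal U}$ with unit timelike gradient, $\tau_*(0,0)=0$ and $|\partial(\tau_*-t)|\les\nu E$. It has the following properties.

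(a) Each level set $\tau_*=c\ge0$ is an entire spacelike graph $t=f(x)$. The solution of (\ref{adm}) starting from it exists for all $\tau\ge0$, and $|g_{ij}-\delta_{ij}|\les\eps$ throughout. For $c=0$ we have $\nabla f=-\nabla\phi+O(\eps\nu)$.

(b) Let $\Sigma\subset{\cal U}$ be any entire spacelike $C^2$ graph $t=f(x)$ with $\nabla f\to0$ at infinity. If its normal geodesics have no future focal point, then $\tau_*$ is constant on $\Sigma$.}

\smallskip\noindent{\em Proof.} Call a geodesic {\em resting} if $p\to0$ as $t\to\infty$. On all of $\mathbb R^4$ we have
\begin{equation}
|\dot p|\les\eps Eq^{-1}(1+|p|).
\label{pdot}
\end{equation}
A continuity argument from $t=\infty$ shows that a resting geodesic has $|p|\les\eps$ at all times, so it is slow. In ${\cal U}$ it satisfies
\begin{equation}
x(t)=x_0+\int_{t_0}^t\Big(\frac{P}{\sqrt{1+|P|^2}}+G_P\Big)dt',\qquad
P(t)=\int_t^\infty G_x\,dt' .
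\label{fix}
\end{equation}
By (\ref{slow}) and (\ref{G}), the second equation gives $|P|\les\eps\nu w^{-3/2}$.

We show that exactly one resting geodesic passes through each $(t_0,x_0)\in{\cal U}$. Put $\varrho=w_0+t-t_0$. Consider the continuous pairs $(x,P)$ on $[t_0,\infty)$ such that $x(t_0)=x_0$, $x$ has Lipschitz constant at most $1/2$, and
\[
|x-x_0|\le\varrho^{1/10},\qquad |P|\le\varrho^{-3/2}/10 .
\]
This set is convex, and it is complete for the norms
\[
\|\delta x\|=\sup\varrho^{-1/10}|\delta x|,\qquad \|\delta P\|=\sup\varrho^{3/2}|\delta P| .
\]
By (\ref{slow}) and (\ref{G}), it contains every resting geodesic through the point, and the right side of (\ref{fix}) maps it into itself. The same bounds give, for differences,
\begin{equation}
\|\delta x_{\rm new}\|\les\|\delta P\|+\eps\|\delta x\|,\qquad
\|\delta P_{\rm new}\|\les\eps(\|\delta x\|+\|\delta P\|).
\label{contract}
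\end{equation}
The map is therefore a contraction, with constant $O(\eps^{1/2})$, for the norm $\|\delta x\|+\eps^{-1/2}\|\delta P\|$. Let $P_*(t_0,x_0)$ be the initial momentum of its fixed point.

For regularity, regard $x-x_0$ and $P$ as functions of $t-t_0$. Curves near the fixed point in norm have $q$ comparable to $t$ at late times. Each further spacetime derivative of $G$ then gains a factor $t^{-1}$. A variation of $x$ costs only $t^{1/10}$, and a variation of $P$ is $O(t^{-3/2})$. So the map is $C^4$ in the unknowns and the base point, and $P_*$ is $C^4$ by the implicit function theorem.

The derivatives $X=\partial x/\partial x_0$ and $Y=\partial P/\partial x_0$ solve the linearization of (\ref{fix}). By (\ref{contract}), $\|X\|\les1$ and $\|Y\|\les\eps$. Inserting these bounds in the equation for $X$ gives $X=I+O(\eps)$ for all time. The pair $(X,Y)$ obeys the differential equations (\ref{jacobi}), so $X^TY-Y^TX$ is constant. It tends to zero, and hence $\nabla P_*=Y(t_0)$ is symmetric.

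Put $p_*=P_*-\nabla\psi$. By uniqueness, every resting geodesic has $p=p_*$ at all its points in ${\cal U}$. So $\partial_tp_*+H_p\cdot\nabla p_*=-H_x$. Since $\nabla p_*$ is symmetric, this says $\partial_tp_*=-\nabla[H(t,x,p_*)]$. The form $H\,dt-p_*\cdot dx$ is therefore closed. As ${\cal U}$ is star shaped about the origin, the form equals $d\tau_*$ with $\tau_*(0,0)=0$. The gradient is unit timelike by the definition of $H$. The bound on $\partial(\tau_*-t)$ follows from (\ref{lapse}) and $|p_*|\les\nu E$.

It follows that $|\tau_*-t|\les\nu w^{1/10}$, so $\tau_*<0$ near the boundary of ${\cal U}$. Each level set with $c\ge0$ is thus an entire graph, with slope $O(\nu E)$. Its normal geodesics are the resting ones. Label them by their starting position $y$. Then $\partial x/\partial y=X\,(I-\dot x(t_0)\otimes\nabla f)=I+O(\eps)$, and (\ref{metric}) gives the bound on $g$.

For $c=0$ we have $|f|\les\nu(1+r)^{1/10}$, so $\nabla\psi(f(x),x)=\nabla\psi(0,x)+O(\nu^2)$. Since $\nabla f=p_*/H$, Lemma 2 completes the proof of (a).

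For (b), let $x(t,y)$ be the normal geodesic from $(f(y),y)$. Its initial momentum tends to zero as $|y|\to\infty$. By (\ref{G}) and (\ref{P}), for any $\theta>0$ and all large $R$, the geodesics with $|y|=R$ have speed at most $\theta$ forever.

Take $t>\max_{|y|\le R}f$. Because there are no focal points, $y\mapsto x(t,y)$ is an open map on $|y|<R$. So $|x(t,y)|$ attains its maximum over the closed ball on the boundary. This gives
\[
|x(t,y)|\le R+\theta\Big(t-\min_{|y'|=R}f(y')\Big)\qquad\text{for all }|y|\le R .
\]
Since $\theta$ is arbitrary, $x(t,y)/t\to0$ for every $y$.

Along each of these geodesics $q$ is then comparable to $t$ at late times. By (\ref{pdot}), $p$ has a limit $p_\infty$, and the velocity tends to $p_\infty/\sqrt{1+|p_\infty|^2}$. This forces $p_\infty=0$. Every normal geodesic of $\Sigma$ is resting, so the gradient of $\tau_*$ is normal to $\Sigma$. $\blacksquare$

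\paragraph*{\bf Conclusion.}

The gauge drift of the near-linear regime is governed by one Poisson equation. Its solution gives the lifetime, with an error estimate, and the metric up to the breakdown. For the standard quadrupole waves the lifetime is $8/(3K_0)$ to leading order, and $K_0$ is known from the linear wave before any evolution is done. This formula and the ratio $3:3:2$ can serve as tests of the quadratic terms in a code.

The same potential shows how to remove the drift. For maximal data, a change of order $\eps^2$ in the slope of the initial slice makes the unit lapse evolution regular forever. Apart from the choice of starting time, no other slice of the class in Theorem 3 has this property.

These results concern the continuum equations with the constraints satisfied, and the constants in the error terms have not been computed. The second instability reported in \cite{AMSST}, which violates the constraints and is seeded by discretization error, is not treated here.

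\end{document}
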